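\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\N}{\mathbb N}\newcommand{\DD}{\mathbb D}
\newcommand{\hT}{\widehat{\mathbb T}}\newcommand{\hU}{\widehat U}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}\newcommand{\fp}{\mathfrak p}\newcommand{\fP}{\mathfrak P}
\newcommand{\fC}{\mathfrak C}
\newcommand{\sO}{\mathscr O}\newcommand{\sT}{\mathscr T}\newcommand{\sW}{\mathscr W}
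\newcommand{\sA}{\mathscr A}
\newcommand{\cA}{\mathcal A}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cO}{\mathcal O}
\newcommand{\bb}{{\boldsymbol\beta}}\newcommand{\bg}{{\boldsymbol\gamma}}
\newcommand{\bn}{{\boldsymbol n}}\newcommand{\e}{\varepsilon}
\newcommand{\Li}{\mathrm{Li}}\newcommand{\Lp}{\mathrm{Li}^{(p)}}
\newcommand{\Lt}{\widetilde{\mathrm{Li}}{}^{(p)}}\newcommand{\Cl}{\mathrm{Cl}^+_F}
\DeclareMathOperator{\ev}{ev}\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Coleman's Formula for Totally Real Fields]{$p$-adic Polylogarithms at $p$-power Torsion Points and Coleman's Formula for Totally Real Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bannai, Hagihara, Yamada and Yamamoto expressed the values at integers of a $p$-adic Hecke $L$-function of a totally real field through a polylogarithm class, assuming that the conductor does not divide a power of $p$. We remove this assumption. We continue the class analytically into the residue disc of the identity, and show that a correction term which vanishes at torsion points removes its singularity. The resulting formula holds for every prime $p$, for every finite Hecke character including the trivial one, and on all of $\Z_p$.
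\end{abstract}

\maketitle

\section{Introduction}

The value of a Dirichlet $L$-function at a positive integer $k$ is a linear combination of values of $\sum_{n\ge1}t^n/n^k$ at roots of unity. Coleman \cite{Col82} found the $p$-adic counterpart of this fact. He continued the series to a locally analytic function $\ell_k$ on $\C_p\setminus\{1\}$, in such a way that $t\frac{d}{dt}\ell_k=\ell_{k-1}$ and that
\[
\Lp_k(t)=\ell_k(t)-p^{-k}\ell_k(t^p)
\]
is rigid analytic for $|t-1|>\rho:=p^{-1/(p-1)}$. Fix embeddings of $\overline\Q$ into $\C$ and $\C_p$, and let $\omega$ be the Teichm\"uller character.

\begin{theorem}[Coleman]\label{thm:Coleman}
Let $\chi$ be a primitive Dirichlet character of conductor $N>1$, let $\xi$ be a primitive $N$-th root of unity, and put $g(\chi,\xi)=\sum_b\chi(b)\xi^{-b}$. Then for $k\ge1$,
\[
L_p(\chi\omega^{1-k},k)=\bigl(1-\chi(p)p^{-k}\bigr)\frac{g(\chi,\xi)}{N}\sum_{b\in(\Z/N\Z)^\times}\chi(b)^{-1}\ell_k(\xi^b).
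\]
\end{theorem}

Now let $F$ be a totally real field of degree $g$. For a fractional ideal $\fa$, let $\hT^\fa$ be the affinoid torus whose points are the homomorphisms $t\colon\fa\to\cO_{\C_p}^\times$, $\alpha\mapsto t^\alpha$. The group $F_+^\times$ of totally positive elements acts on $\hT=\coprod_\fa\hT^\fa$. Let $\hU\subset\hT$ be the complement of the residue discs of the identity elements. Bannai, Hagihara, Yamada and Yamamoto \cite{BHYY} constructed classes
\[
\Lp_k\in H^{g-1}(\hU/F_+^\times,\sO)\qquad(k\in\Z),
\]
which have a value at each torsion point of $\hU$. For a primitive Hecke character $\chi$ of conductor $\fg$ and a primitive $\fg$-torsion point $\xi$, they proved that
\begin{equation}\label{eq:BHYY}
L_p(\chi\omega^{1-k},k)=\frac{g(\chi,\xi)}{N\fg}\sum_{\fb\in\Cl(\fg)}\chi(\fb)^{-1}\Lp_k(\xi^\fb),
\end{equation}
\emph{provided that $\fg$ divides no power of $p$} \cite[Theorem 5.8, Corollary 5.14]{BHYY}. Here $\omega$ is composed with the norm, and the remaining notation is recalled in \S\ref{ss:main}. Theorem \ref{thm:Coleman} has no such proviso. If $\fg$ divides a power of $p$, the points $\xi^\fb$ lie in the deleted discs, and the right side of \eqref{eq:BHYY} is undefined. This excludes the $p$-adic Dedekind zeta function, the ideal class characters, and the characters of the cyclotomic $\Z_p$-extension.

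Our aim is to continue the polylogarithm into these discs and to prove \eqref{eq:BHYY} for every conductor. We also replace $k$ by any element $s$ of
\[
\sW:=\varprojlim_n\Z/(p-1)p^n\Z=\Z/(p-1)\Z\times\Z_p,
\]
whose image in $\Z_p$ we denote by $\bar s$. For an ideal $\fm$ dividing a power of $p$ and $r\in p^\Q\cap(0,1]$, put
\[
V(\fm,r):=\coprod_\fa\bigl\{t\in\hT^\fa \bigm| |t^\beta-1|\ge r\text{ for some }\beta\in\fm\fa\bigr\}\supset\hU .
\]
Let $\fP$ be the product of the primes of $F$ above $p$, and let $\DD$ be the disjoint union of all the residue discs of $\hT$. On $\DD$ there is a canonical derivation $\vartheta$, given by $\vartheta t^\alpha=g^{-1}\log(t^\alpha)\,t^\alpha$.

\begin{theorem}[see Theorems \ref{thm:over} and \ref{thm:reg}]\label{thm:A}
Let $s\in\sW$.
\begin{enumerate}
\item The class $\Lp_s$ extends uniquely to $V(\fP,\rho)$, which contains every torsion point not killed by $\fP$. It extends to no $V(\fm,r)$ containing a point killed by $\fP$.
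\item If $\bar s\ne1$, the class
\[
\Lt_s:=\Lp_s-\frac{1}{\bar s-1}\,\vartheta\,\Lp_s
\]
extends uniquely to an element of $H^{g-1}(\DD/F_+^\times,\sO)$. The same holds for $\bar s=1$, with the correction term of Definition \ref{def:reg}. In both cases $\Lt_s(\xi)=\Lp_s(\xi)$ at every torsion point $\xi$ of $V(\fP,\rho)$.
\end{enumerate}
\end{theorem}

Thus analytic continuation assigns a value to every torsion point, including the identity. These values give all the $p$-adic $L$-values.

\begin{theorem}[=Theorem \ref{thm:main}]\label{thm:B}
Let $p$ be any prime, $\fg$ any nonzero integral ideal, $\chi$ a primitive character of $\Cl(\fg)$, and $\xi$ a primitive $\fg$-torsion point. Then for every $s\in\sW$,
\[
L_p(\chi\omega^{1-s},\bar s)=\frac{g(\chi,\xi)}{N\fg}\sum_{\fb\in\Cl(\fg)}\chi(\fb)^{-1}\,\Lt_s(\xi^\fb).
\]
If $\bar s=1$ and $\chi\omega^{1-s}$ is trivial, the left side means the constant term of the Laurent expansion. If $\fg\nmid\fP$, one may replace $\Lt_s$ by $\Lp_s$.
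\end{theorem}

As a consequence we obtain, for $g\ge2$, locally analytic classes $\Li_k$ on the complement of the identity elements, which play the role of $\ell_k$. They satisfy the exact analogue of Theorem \ref{thm:Coleman}, Euler factors included (Theorem \ref{thm:full}).

The continuation rests on a residue map, which takes a class of degree $g-1$ to a function on $\fa\otimes\Z_p$. A class extends across the identity exactly when its residue vanishes, and the extension is then unique. The residue of $\Lp_s$ is the $(-s)$-th power of the norm, and by homogeneity it is an eigenvector for $\vartheta$. When $g\ge2$, we continue only the class, and not the individual functions in its cocycle.

Several ingredients have known antecedents. For $F=\Q$ and integers $k\ge2$, the correction term is Coleman's: he showed that $\ell_k-\frac1{k-1}\log(t)\,\ell_{k-1}$ is analytic on the residue disc of $1$ \cite[Proposition 7.1]{Col82}. In one variable, the residue map is the familiar correspondence between principal parts and locally analytic functions (cf.\ \cite{Ami64,Clz10}). Newton series for sums over cones, and smoothing by auxiliary torsion points, go back to Cassou-Nogu\`es \cite{CN79}. Smoothing also underlies the cocycles of Charollois--Dasgupta--Greenberg \cite{CDG15} and the sum expressions of Zhao \cite{Zha22}. For the topological and Hodge realizations of the polylogarithm, see \cite{BKL18,Bez26} and \cite{Hodge}. We know of no earlier continuation of the class $\Lp_k$ for $g\ge2$ and $k\ge1$.

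The article is arranged as follows. In \S\ref{s:res} we attach classes to functions on $\fa\otimes\Z_p$ and establish the residue sequence. In \S\ref{s:cont} we prove Theorem \ref{thm:A} and a distribution relation. In \S\ref{s:main} we prove Theorem \ref{thm:B} and construct the classes $\Li_k$.

\section{Generating Classes and Their Residues}\label{s:res}

This section develops the tool for extending equivariant classes. Rigid spaces are taken over $\C_p$, with $|p|=p^{-1}$. We write $\log$ for Iwasawa's logarithm, and $\N$ includes $0$. Let $I=\{\tau_1,\dots,\tau_g\}$ be the set of embeddings of $F$ into $\overline\Q$, and $\Delta$ the group of totally positive units. Let $\fC$ be a set of representatives of the narrow class group.

All our constructions commute with the isomorphisms $\hT^{x\fa}\cong\hT^\fa$ for $x\in F_+^\times$. By Shapiro's lemma, an $F_+^\times$-equivariant class amounts to a $\Delta$-equivariant class for each $\fa\in\fC$. We therefore fix $\fa$ until \S\ref{s:main}, put $X=\hT^\fa$ and $\fa_p=\fa\otimes\Z_p$, and write $\hU$, $V(\fm,r)$ and $\DD$ for the components belonging to $\fa$. Let $D\subset X$ be the residue disc of the identity, and $X[\fg]$ the group of characters of $\fa/\fg\fa$.

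\subsection{Values at Torsion Points}

Let $G\subset\Delta$ have finite index, and let $Y$ be a $G$-stable admissible open subset of $X$ or $\DD$. We abbreviate
\[
H(Y/G):=H^{g-1}(Y/G,\sO).
\]
Equivariant cohomology is the hypercohomology of $G$ with coefficients in $R\Gamma(Y,\sO)$. It is functorial for equivariant morphisms, and for equivariant $\C_p$-linear endomorphisms of $\sO$. An invariant alternating \v Cech cocycle on a $G$-stable admissible covering defines a class, compatibly with these operations.

Let $\xi\in Y$ be a torsion point, with stabilizer $\Delta_\xi\subset\Delta$. For a subgroup $G'\subset G\cap\Delta_\xi$ of finite index, let $[G']\in H_{g-1}(G',\Z)$ be the fundamental class of the real torus $G'\backslash\{x\in\R_+^I\mid N(x)=1\}$. For $\kappa\in H(Y/G)$ we have $\xi^*\kappa\in H^{g-1}(G',\C_p)$, and
\[
\ev_\xi\kappa:=[\Delta:G']^{-1}\langle\xi^*\kappa,[G']\rangle
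\]
is independent of $G'$. Hence $\ev_\xi\pi^*\kappa=\ev_{\pi(\xi)}\kappa$ for an equivariant morphism $\pi$. When $G=\Delta$, this number depends only on the orbit of $\xi$, and the \emph{value} of $\kappa$ at $\xi$ is
\[
\kappa(\xi):=[\Delta:\Delta_\xi]\ev_\xi\kappa .
\]

Values are computed by cones. For a $g$-tuple $\bb$ of totally positive elements, let $\sigma_\bb\subset\R^I$ be the closed cone it spans, and let $\sgn(\bb)\in\{0,\pm1\}$ be the sign of $\det(\beta_j^{\tau_i})$. Suppose that $\kappa$ is given by a cocycle $(\kappa_\bb)$ on a covering $(Y_\beta)$ indexed by the rational rays of $\R_+^I$. Take a $\Delta_\xi$-stable simplicial fan subdividing $\R_+^I$, finite modulo $\Delta_\xi$, such that $\xi\in Y_\beta$ for each of its rays. Its set $\Phi$ of $g$-dimensional cones triangulates the real torus, and so
\begin{equation}\label{eq:value}
\kappa(\xi)=\sum_{\sigma_\bb\in\Delta_\xi\backslash\Phi}\sgn(\bb)\,\kappa_\bb(\xi).
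\end{equation}
This formula fixes our orientation, and shows that our values are those of \cite[Lemma 5.3]{BHYY}. For $\xi\in\hU$ and $Y_\beta=\{|t^\beta-1|=1\}$, such a fan exists by \cite[Lemma 4.9]{BHYY}.

\subsection{The Generating Class of a Function}

Fix $\fm$ and $r$ as in the introduction. Let $\sA$ be the set of totally positive primitive vectors of the lattice $\fm\fa$. Put
\[
V_\beta=\{t\in X\mid|t^\beta-1|\ge r\},\qquad V_\bb=V_{\beta_1}\cap\dots\cap V_{\beta_g}.
\]
Choose a basis $\bg\in\sA^g$ of $\fm\fa$ with $\sgn(\bg)=1$. (Complete an element of $\sA$ to a basis, add large multiples of it to the other vectors, and reorder.) We have $|t^\beta-1|\le\max_i|t^{\gamma_i}-1|$ for $\beta\in\fm\fa$, so the affinoids $V_{\gamma_i}$ already cover $V(\fm,r)$. Hence $(V_\beta)_{\beta\in\sA}$ is a $\Delta$-stable admissible covering. Since $\fa/\fm\fa$ is a $p$-group, $V(\fm,1)=\hU$.

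As in \cite{BHYY}, let $\breve\sigma_\bb$ be the set of points of $\R_+^I$ that lie in $\sigma_\bb$ after every sufficiently small decrease of the last coordinate. If $\sgn(\bb)\neq0$, this is $\sigma_\bb$ with some facets removed. There is then a set $R_\bb$ of representatives of $\fa/\sum_i\Z\beta_i$ such that $\breve\sigma_\bb\cap\fa=R_\bb+\sum_i\N\beta_i$. If $\bb^j$ denotes $(\beta_0,\dots,\beta_g)$ with $\beta_j$ omitted, then by \cite[Proposition 6.2]{Yam10},
\begin{equation}\label{eq:Yam}
\sum_{j=0}^g(-1)^j\sgn(\bb^j)\,\mathbf 1_{\breve\sigma_{\bb^j}}=0 .
\end{equation}

For a continuous function $f\colon\fa_p\to\C_p$, put $\nabla_\beta f(x)=f(x+\beta)-f(x)$ and $\nabla_\bb^\bn=\prod_i\nabla_{\beta_i}^{n_i}$. Let $\|f\|_j$ be the supremum of $|\nabla_{\beta_1}\cdots\nabla_{\beta_j}f(x)|$ over $x\in\fa_p$ and $\beta_1,\dots,\beta_j\in\fm\fa$.

\begin{definition}
Let $\cF(\fm,r)$ be the space of continuous $f$ with $r^{-j}\|f\|_j\to0$, normed by $\|f\|=\sup_jr^{-j}\|f\|_j$.
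\end{definition}

Consider the Mahler expansions
\[
f\Bigl(a+\sum_ix_i\gamma_i\Bigr)=\sum_{\bn\in\N^g}b_{a,\bn}\prod_i\binom{x_i}{n_i},\qquad b_{a,\bn}=\nabla_\bg^\bn f(a),\quad a\in R_\bg .
\]
The $j$-th power of the augmentation ideal of $\Z[\fm\fa]$ is generated by the $\nabla_\bg^\bn$ with $|\bn|:=\sum_in_i=j$. Therefore $\|f\|_j=\sup_{a,\,|\bn|\ge j}|b_{a,\bn}|$. It follows that
\begin{equation}\label{eq:Mahler}
f\in\cF(\fm,r)\iff|b_{a,\bn}|\,r^{-|\bn|}\to0,
\end{equation}
and that $\|f\|=\sup|b_{a,\bn}|r^{-|\bn|}$. In particular, $\cF(\fm,1)$ consists of all continuous functions. Moreover the \emph{piecewise polynomials}, that is, the functions which are polynomial on each coset of $\fm\fa_p$, are dense in $\cF(\fm,r)$.

For $f\in\cF(\fm,r)$ and $\bb\in\sA^g$, define
\begin{equation}\label{eq:S}
S_\bb(f):=\sgn(\bb)\sum_{a\in R_\bb}\sum_{\bn\in\N^g}\nabla_\bb^\bn f(a)\;t^a\prod_{i=1}^g\frac{t^{n_i\beta_i}}{(1-t^{\beta_i})^{n_i+1}},
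\end{equation}
understood as zero if $\sgn(\bb)=0$. The series converges in $\sO(V_\bb)$, and its supremum norm is at most $r^{-g}\|f\|$. By Newton's interpolation formula, its formal expansion in totally positive powers of $t$ is
\begin{equation}\label{eq:expansion}
\sgn(\bb)\sum_{\alpha\in\breve\sigma_\bb\cap\fa}f(\alpha)t^\alpha .
\end{equation}

\begin{proposition}
The family $(S_\bb(f))$ is an alternating cocycle. If $f$ is $\Delta$-invariant, it defines a class $S(f)\in H(V(\fm,r)/\Delta)$.
\end{proposition}

\begin{proof}
For a piecewise polynomial $f$, the $S_\bb(f)$ are rational functions, and the cocycle relation follows from \eqref{eq:Yam} and \eqref{eq:expansion}. The general case follows by density. The substitution $t^\alpha\mapsto t^{\e\alpha}$ takes $S_\bb(f)$ to $S_{\e\bb}(f\circ\e^{-1})$, which gives the invariance.
\end{proof}

\subsection{The Residue Sequence}

The next result is both an identity theorem and an extension criterion for classes of degree $g-1$.

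\begin{proposition}\label{prop:res}
Let $V=V(\fm,r)$, and let $G\subset\Delta$ have finite index. Suppose that $Y=X$, or that $Y=D$ and $r<1$. There is an exact sequence
\[
0\longrightarrow H(Y/G)\longrightarrow H((Y\cap V)/G)\xrightarrow{\ \res\ }\cF(\fm,r),
\]
compatible with increasing $r$. For $\Delta$-invariant $f\in\cF(\fm,r)$ we have $\res S(f)=f$.
\end{proposition}

\begin{proof}
Let $C$ be the circle $|t|=1$ if $Y=X$, and the disc $|t-1|<1$ if $Y=D$. Put $T=t-1$ and $C^*=C\cap\{|T|\ge r\}$. The Mittag-Leffler decomposition gives a topological direct sum $\sO(C^*)=\sO(C)\oplus P$. Here $P$ consists of the functions on the disc $|T^{-1}|\le r^{-1}$ which vanish at $T^{-1}=0$. Since $r\le1$, the function $t/(1-t)=-1-T^{-1}$ is also a coordinate on that disc. Thus
\[
P=\Bigl\{\sum_{n\ge0}b_n\frac{t^n}{(1-t)^{n+1}}\Bigm||b_n|r^{-n}\to0\Bigr\}.
\]

The functions $t_i=t^{\gamma_i}$ define a finite morphism $Y\to C^g$, and the direct image of $\sO_Y$ is free on the $t^a$ with $a\in R_\bg$. The space $Y$ and its intersections with any of the $V_{\gamma_i}$ are affinoid or quasi-Stein. By the theorems of Tate and Kiehl \cite{Kie67}, they have no higher coherent cohomology. So the relative cohomology $H^*(Y,Y\cap V;\sO)$ is computed by the augmented \v Cech complex of the covering $(Y\cap V_{\gamma_i})_i$, which is
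\[
\bigoplus_{a\in R_\bg}t^a\cdot\bigl[\sO(C)\to\sO(C^*)\bigr]^{\widehat\otimes g},
\]
with each factor in degrees $0$ and $1$. Each factor is the direct sum of $P[-1]$ and the contractible complex $[\sO(C)=\sO(C)]$. The cohomology is therefore concentrated in degree $g$, where it equals $\bigoplus_at^aP^{\widehat\otimes g}$. By \eqref{eq:Mahler} and \eqref{eq:S}, the map $f\mapsto S_\bg(f)$ identifies $\cF(\fm,r)$ with this space.

Now use the spectral sequence with $E_2^{i,j}=H^i(G,H^j(Y,Y\cap V;\sO))$. It shows that the equivariant relative cohomology vanishes in degrees less than $g$, and embeds in $H^g(Y,Y\cap V;\sO)\cong\cF(\fm,r)$ in degree $g$. The long exact sequence of the pair gives the asserted sequence. By construction, the residue of the class of a cocycle $(\kappa_\bb)$ is the function $f$ such that $S_\bg(f)$ is the component of $\kappa_\bg$ in $\bigoplus_at^aP^{\widehat\otimes g}$. In particular $\res S(f)=f$. All the steps are compatible with increasing $r$.
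\end{proof}

\begin{corollary}\label{cor:inj}
The restriction map $H(V(\fm,r)/G)\to H(\hU/G)$ is injective.
\end{corollary}

\begin{proof}
A class in the kernel has residue zero, because $\cF(\fm,r)\subset\cF(\fm,1)$. So it comes from $H(X/G)$, and this group injects into $H(\hU/G)$.
\end{proof}

Let $\lambda_1,\dots,\lambda_g\colon F\to\Q$ be the basis dual to $\bg$, and let $\partial_i$ be the invariant derivation with $\partial_it^\alpha=\lambda_i(\alpha)t^\alpha$. The functions $\log t_i$ are analytic on each residue disc. The operator
\[
\vartheta:=\frac1g\sum_{i=1}^g\log(t_i)\,\partial_i
\]
on $\sO_\DD$ satisfies $\vartheta t^\alpha=g^{-1}\log(t^\alpha)t^\alpha$. Hence it is independent of the basis. It commutes with $\Delta$, with translation by torsion points, and with the maps $[c]\colon t\mapsto t^c$ for integers $c\geq1$. For a torsion point $\xi$, the composite $\sO\xrightarrow{\vartheta}\sO\to\xi_*\C_p$ is zero. Consequently
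\begin{equation}\label{eq:vanish}
\ev_\xi(\vartheta\kappa)=0
\end{equation}
for every class $\kappa$ whose domain contains $\xi$.

\begin{lemma}\label{lem:Euler}
Let $r<1$, and let $f\in\cF(\fm,r)$ be $\Delta$-invariant. Then $f$ is differentiable, and the class $\vartheta S(f)$ on $D\cap V(\fm,r)$ has residue
\[
x\longmapsto-f(x)-\frac1g\,\frac{d}{dv}f(vx)\Big|_{v=1}.
\]
\end{lemma}

\begin{proof}
Write $h\in\sO(D\cap V_\bg)$ as $\sum_{a\in R_\bg}t^ah_a$, where $h_a$ is a Laurent series in the $T_i=t_i-1$. Let $\res h\in\cF(\fm,r)$ be its class in relative cohomology. Let $\Res$ denote the coefficient of $(T_1\cdots T_g)^{-1}$. We claim that
\begin{equation}\label{eq:resformula}
(\res h)\Bigl(a+\sum_ix_i\gamma_i\Bigr)=(-1)^g\Res\Bigl(h_a\prod_it_i^{-x_i-1}\Bigr).
\end{equation}
Both sides are continuous in $h$, and vanish on terms which are regular in some $T_i$. They agree on $S_\bg(f)$, because in one variable
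\[
-\Res\frac{t^{\,n-x-1}}{(1-t)^{n+1}}=(-1)^n\binom{n-x-1}{n}=\binom xn .
\]
This proves the claim.

Integration by parts in \eqref{eq:resformula} gives $\res(\partial_ih)=\lambda_i\res h$. Next, $w\mapsto\Res(h_aw)$ is continuous on the Banach algebra of the polydisc $|T_i|\le r$. Since $r<1$, we have $t_i^{\,e}=\exp(e\log t_i)$ in this algebra for small $e\in\Z_p$. So we may differentiate under $\Res$, and we get $\res(\log(t_i)h)=-\partial(\res h)/\partial x_i$. Therefore
\[
\res\bigl(\vartheta S_\bg(f)\bigr)=-\frac1g\sum_i\frac{\partial(\lambda_if)}{\partial x_i}=-f-\frac1g\sum_i\lambda_i\frac{\partial f}{\partial x_i},
\]
which is the stated function.
\end{proof}

\section{Analytic Continuation of the $p$-adic Polylogarithms}\label{s:cont}

We now apply the residue sequence to functions of the norm. Let $\fa_p^\times$ be the set of generators of the $\cO_F\otimes\Z_p$-module $\fa_p$, and put $N_\fa(x)=N\fa^{-1}N(x)$. For a continuous function $\phi(u)$ on $\Z_p^\times$, let $f_\phi$ equal $\phi\circ N_\fa$ on $\fa_p^\times$ and zero elsewhere. It is $\Delta$-invariant, and we write
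\[
S[\phi]:=S(f_\phi)\in H(\hU/\Delta).
\]

\subsection{Overconvergence}

For $s\in\sW$, the powers $u^s$ and $\omega^s$ are defined by continuity from $s\in\Z$. We have $\frac d{du}u^s=\bar s\,u^{s-1}$.

\begin{definition}
For $s\in\sW$, we put $\Lp_s:=S[u^{-s}]\in H(\hU/\Delta)$.
\end{definition}

To compare this with \cite{BHYY}, let $\alpha_i$ be the primitive vector of $\fa$ on the ray of $\beta_i$. Then $\beta_i/\alpha_i$ is a power of $p$. So for $\Z_p$-valued $f$, the series \eqref{eq:S} lies in the $p$-adic completion of
\[
\Z_p[t^\alpha\mid\alpha\in\fa_+]\bigl[(1-t^{\alpha_1})^{-1},\dots,(1-t^{\alpha_g})^{-1}\bigr].
\]
Elements of this ring are determined by their formal expansions \cite[Lemma 3.3]{BHYY}. By \eqref{eq:expansion}, the class $\Lp_s$ is therefore independent of $\fm$. For $s\in\Z$, its cocycle is that of \cite[Definition 5.2]{BHYY}.

Let $\cE$ be the $\C_p$-span of the functions $u^s(\log u)^j$ with $s\in\sW$ and $j\in\N$.

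\begin{lemma}\label{lem:decay}
If $\phi\in\cE$, then $f_\phi\in\cF(\fP,\rho)$.
\end{lemma}

\begin{proof}
Take $\fm=\fP$. The set $\fa_p^\times$ is a union of cosets of $\fP\fa_p$. On the coset of $a\in\fa_p^\times$, write $x=a+\sum_ix_i\gamma_i$ and $y_\tau=\sum_ix_i(\gamma_i/a)^\tau$. Since $\gamma_i\in\fP\fa$, there is $\theta<1$ with $|(\gamma_i/a)^\tau|<\theta$ for all $i$ and $\tau$. We have
\[
N_\fa(x)^s=N_\fa(a)^s\prod_{\tau\in I}\sum_{n\ge0}\binom{\bar s}{n}y_\tau^n,
\]
first for $s\in\Z$ and then for $s\in\sW$ by continuity. Also $\log N_\fa(x)=\log N_\fa(a)+\sum_\tau\log(1+y_\tau)$. So on this coset $f_\phi$ is a power series in the $x_i$ whose coefficients of degree $j$ are $O(\theta^j)$.

The monomial $x^m$ is an integral combination of the polynomials $n!\binom xn$ with $n\le m$. Hence $|b_{a,\bn}|=O(\theta^{|\bn|}\prod_i|n_i!|)$. Since $|n!|\le p(n+1)\rho^n$, the criterion \eqref{eq:Mahler} is satisfied.
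\end{proof}

From now on we put $V:=V(\fP,\rho)$. By Lemma \ref{lem:decay}, we may regard $S[\phi]$ as a class on $V$ for each $\phi\in\cE$.

\begin{theorem}\label{thm:over}
For $s\in\sW$, the class $\Lp_s$ extends uniquely to $H(V/\Delta)$. A torsion point lies in $V$ if and only if it is not in $X[\fP]$. If $V(\fm,r)$ meets $X[\fP]$, then $\Lp_s$ does not extend to $H(V(\fm,r)/\Delta)$.
\end{theorem}

\begin{proof}
The first assertion follows from Lemma \ref{lem:decay} and Corollary \ref{cor:inj}. The second holds because $|\zeta-1|\ge\rho$ for every root of unity $\zeta\ne1$.

Suppose that $\xi\in X[\fP]\cap V(\fm,r)$, and choose $\beta\in\fm\fa$ with $|\xi(\beta)-1|\ge r$. Then $\xi(\beta)$ has order $p$, so $r\le\rho$. Also $\beta\notin\fp\fa$ for some $\fp\mid p$. Choose $a\in\fa_p^\times$ whose $\fp$-component is $-\beta$, and put $h(x)=f_{u^{-s}}(a+x\beta)$ for $x\in\Z_p$.

If the class extended to $V(\fm,r)$, its residue $f_{u^{-s}}$ would lie in $\cF(\fm,r)$. The $n$-th Mahler coefficient of $h$ would be $o(\rho^n)$, hence $o(|n!|)$. Then $h$ would be a power series converging on the closed unit disc. This is impossible, since $h$ vanishes on $1+p\Z_p$ and $h(0)\ne0$.
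\end{proof}

\subsection{The Regularized Polylogarithm}

To cross the remaining singularity of $S[\phi]$, we use a primitive of $\phi$. Write $\DD\cap V$ for the inverse image of $V$ in $\DD$. It consists of $D\cap V$ and all the other residue discs.

\begin{theorem}\label{thm:reg}
For $\Psi\in\cE$, there is a unique class $\Lambda(\Psi)\in H(\DD/\Delta)$ whose restriction to $\DD\cap V$ is
\[
S[\Psi']+\vartheta S[\Psi/u].
\]
It is linear in $\Psi$, and $\ev_\xi\Lambda(\Psi)=\ev_\xi S[\Psi']$ for every torsion point $\xi\in V$.
\end{theorem}

\begin{proof}
Only the disc $D$ needs attention. Since $N_\fa(vx)=v^gN_\fa(x)$, Lemma \ref{lem:Euler} gives
\[
\res\vartheta S[\phi]=-f_{\phi+u\phi'}=-f_{(u\phi)'}\qquad(\phi\in\cE).
\]
For $\phi=\Psi/u$, this is $-\res S[\Psi']$. Existence and uniqueness now follow from Proposition \ref{prop:res}. Linearity follows from uniqueness, and the last assertion from \eqref{eq:vanish}.
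\end{proof}

\begin{definition}\label{def:reg}
For $s\in\sW$, consider the primitive of $u^{-s}$ given by
\[
\Psi_s(u):=\begin{cases}u^{1-s}/(1-\bar s)&\text{if }\bar s\ne1,\\ u^{1-s}\log u&\text{if }\bar s=1.\end{cases}
\]
The \emph{regularized polylogarithm} is $\Lt_s:=\Lambda(\Psi_s)\in H(\DD/\Delta)$.
\end{definition}

On $\DD\cap V$, this class equals $\Lp_s-(\bar s-1)^{-1}\vartheta\Lp_s$ if $\bar s\ne1$, and $\Lp_s+\vartheta S[u^{-s}\log u]$ if $\bar s=1$. Theorem \ref{thm:A} is now proved.

\subsection{The Distribution Relation}

By uniqueness, identities between cocycles on $V$ persist on the whole residue disc. For $q\in\Z_p^\times$, write $\Psi^{[q]}(u)=\Psi(qu)$. This operation preserves $\cE$.

\begin{proposition}\label{prop:dist}
Let $\xi\in X$ be a torsion point of order $n$, and let $c>1$ be an integer with $c\equiv1\pmod{pn}$. Put $q=c^g$. Then $\eta\xi\in\hU$ for all $\eta\in X[c]\setminus\{1\}$, and for $\Psi\in\cE$ we have
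\[
\ev_\xi\Lambda\bigl(\Psi^{[q]}-\Psi\bigr)=\sum_{\eta\in X[c]\setminus\{1\}}\ev_{\eta\xi}S[\Psi'].
\]
\end{proposition}

\begin{proof}
Let $G\subset\Delta$ be the subgroup fixing $\xi$ and every point of $X[c]$, and let $\varrho_\eta$ be translation by $\eta$. Let $t\in\xi D$ and $\beta\in\fa$. Since $c$ is prime to $pn$, we have $|\zeta t^\beta-1|=1$ for every $c$-th root of unity $\zeta\neq1$. This proves the first assertion. It also gives
\[
|\eta(\beta)t^\beta-1|\ge|t^\beta-1|=|t^{c\beta}-1|.
\]
So the $G$-equivariant maps $\varrho_\eta$ and $[c]$ send $\xi D\cap V_\beta$ into $V_\beta$.

For $f\in\cF(\fP,\rho)$, we claim that on $\xi D\cap V_\bb$,
\[
\sum_{\eta\in X[c]}\varrho_\eta^*S_\bb(f)=q\,[c]^*S_\bb\bigl(f(c\,\cdot)\bigr).
\]
For a piecewise polynomial, both sides are rational functions with expansion $q\sgn(\bb)\sum_{\alpha\in\breve\sigma_\bb\cap c\fa}f(\alpha)t^\alpha$. The claim follows by density. Hence $\sum_\eta\varrho_\eta^*S[\phi]=[c]^*S[q\phi^{[q]}]$ in $H((\xi D\cap V)/G)$ for $\phi\in\cE$.

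Apply this to $\phi=\Psi'$ and $\phi=\Psi/u$, for which $q\phi^{[q]}$ equals $(\Psi^{[q]})'$ and $\Psi^{[q]}/u$ respectively. Since $\vartheta$ commutes with $\varrho_\eta^*$ and $[c]^*$, we obtain
\[
\sum_{\eta\in X[c]}\varrho_\eta^*\Lambda(\Psi)=[c]^*\Lambda\bigl(\Psi^{[q]}\bigr)
\]
on $\xi D\cap V$. Both sides are classes on $\xi D$. If $\xi D\ne D$, then $\xi D\subset V$; if $\xi D=D$, restriction is injective by Proposition \ref{prop:res}. So the equality holds in $H(\xi D/G)$. Now apply $\ev_\xi$, using $[c]\xi=\xi$ and, for $\eta\ne1$, Theorem \ref{thm:reg}.
\end{proof}

\section{Proof of the Main Theorem}\label{s:main}

It remains to compare the values of $\Lt_s$ with $L$-values. In this section $\fa$ varies, and we write $X^\fa$ for $\hT^\fa$.

\subsection{$p$-adic $L$-values for Arbitrary Conductor}\label{ss:main}

Let $\fg$ be any nonzero integral ideal, and let $\chi$ be a primitive character of the narrow ray class group $\Cl(\fg)$. We extend $\chi$ by zero to integral ideals not prime to $\fg$. Define $\chi_\fa$ on $\fa/\fg\fa$ by $\chi_\fa(\alpha)=\chi(\fa^{-1}\alpha)$ for totally positive $\alpha$. For $\xi\in X^\fa[\fg]$, put
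\[
g(\chi,\xi)=\sum_{\beta\in\fa/\fg\fa}\chi_\fa(\beta)\xi(-\beta),\qquad c_\chi(\xi)=\frac{g(\chi,\xi)}{N\fg},
\]
so that $\chi_\fa=\sum_\xi c_\chi(\xi)\xi$. The set $\sT[\fg]=(\coprod_\fa X^\fa[\fg])/F_+^\times$ is finite. Let $\sT_0[\fg]$ be the subset of \emph{primitive} points, whose annihilator is exactly $\fg$. For an integral ideal $\fb$, let $\xi^\fb$ be the restriction of $\xi$ to $\fa\fb$.

We use the following facts, which are proved for every $\fg$ in \cite[Proposition 2.8, Lemmas 5.11--5.13]{BHYY}. The maps $\xi\mapsto\xi^\fb$ define an action of $\Cl(\fg)$ on $\sT[\fg]$, which is simply transitive on $\sT_0[\fg]$. The function $c_\chi$ on $\sT[\fg]$ vanishes outside $\sT_0[\fg]$, and satisfies $c_\chi(\xi^\fb)=\chi(\fb)^{-1}c_\chi(\xi)$.

For a finite Hecke character $\psi$, the function $L_p(\psi,\cdot)$ of \cite{Bar78,CN79,DR80} is analytic on $\Z_p$, except for at most a simple pole at $1$ when $\psi$ is trivial. It satisfies
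\begin{equation}\label{eq:interp}
L_p(\psi,-n)=L^{(p)}(\psi\omega^{-n-1},-n)\qquad(n\in\N),
\end{equation}
where $L^{(p)}$ is the Hecke $L$-function without its Euler factors above $p$.

\begin{theorem}\label{thm:main}
For every $s\in\sW$ and $\xi_0\in\sT_0[\fg]$,
\[
L_p(\chi\omega^{1-s},\bar s)=\sum_{\xi\in\sT_0[\fg]}c_\chi(\xi)\,\Lt_s(\xi)=\frac{g(\chi,\xi_0)}{N\fg}\sum_{\fb\in\Cl(\fg)}\chi(\fb)^{-1}\,\Lt_s(\xi_0^\fb).
\]
If $\bar s=1$ and $\chi\omega^{1-s}$ is trivial, the left side means the constant term at $1$. If $\fg\nmid\fP$, one may replace $\Lt_s$ by the class $\Lp_s$ of Theorem \ref{thm:over}.
\end{theorem}

\begin{proof}
The second equality follows from the facts just recalled. The last assertion follows from Theorems \ref{thm:over} and \ref{thm:reg}. For $\Psi\in\cE$, put
\[
Z(\Psi):=\sum_{\fa\in\fC}\sum_{\xi\in X^\fa[\fg]}c_\chi(\xi)\ev_\xi\Lambda(\Psi)=\sum_{\xi\in\sT_0[\fg]}c_\chi(\xi)\Lambda(\Psi)(\xi).
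\]
We have to compute $Z(\Psi_s)$.

Choose an integer $c>1$ with $c\equiv1\pmod{2pN\fg}$, and put $q=c^g$. For continuous $\phi$ on $\Z_p^\times$, set
\[
\int\phi\,d\mu:=\sum_{\fa\in\fC}\sum_{\xi\in X^\fa[\fg]}c_\chi(\xi)\sum_{\eta\in X^\fa[c]\setminus\{1\}}\ev_{\eta\xi}S[\phi].
\]
All the points $\eta\xi$ lie in $\hU$. So this functional is bounded, by \eqref{eq:value} and the estimate for \eqref{eq:S} with $r=1$. Thus $\mu$ is a measure, and Proposition \ref{prop:dist} gives
\begin{equation}\label{eq:Z}
Z\bigl(\Psi^{[q]}-\Psi\bigr)=\int\Psi'\,d\mu\qquad(\Psi\in\cE).
\end{equation}

We next compute the moments of $\mu$. Let $\zeta\in\hU\cap X^\fa$ be a torsion point, let $G\subset\Delta_\zeta$ have finite index, and let $n\in\N$. By \cite[Corollary 4.11, Theorem 5.5]{BHYY}, the number $\ev_\zeta S[u^n]$ is the value at $y=-n$ of the analytic continuation of
\[
\frac1{[\Delta:G]}\sum_{\alpha\in G\backslash(\fa_+\cap\fa_p^\times)}\zeta(\alpha)N(\fa^{-1}\alpha)^{-y}.
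\]
We have
\[
\sum_\xi c_\chi(\xi)\sum_{\eta\ne1}(\eta\xi)(\alpha)=\chi_\fa(\alpha)\bigl(q\mathbf 1_{c\fa}(\alpha)-1\bigr)
\]
and $\chi((c))=1$. So the Dirichlet series attached to $\int u^nd\mu$ is $(q^{1-y}-1)L^{(p)}(\chi,y)$. By \eqref{eq:interp}, the identity
\begin{equation}\label{eq:Mellin}
\int u^{-s}d\mu=(q^{1-s}-1)\,L_p(\chi\omega^{1-s},\bar s)
\end{equation}
holds for $s\in-\N$. This set is dense in $\sW$, so \eqref{eq:Mellin} holds whenever $\bar s\ne1$.

Suppose that $\bar s\ne1$. Then $\Psi_s^{[q]}-\Psi_s=(q^{1-s}-1)\Psi_s$. The factor $q^{1-s}-1$ is nonzero, because $q\ne1$ lies in $1+2p\Z_p$. Comparing \eqref{eq:Z} with \eqref{eq:Mellin} gives $Z(\Psi_s)=L_p(\chi\omega^{1-s},\bar s)$.

Suppose that $\bar s=1$, and put $l=\log q\ne0$. The function $u^{1-s}$ is now locally constant, and invariant under $u\mapsto qu$. Therefore
\[
\Psi=u^{1-s}\,\frac{(\log u)^2-l\log u}{2l}
\]
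satisfies $\Psi^{[q]}-\Psi=\Psi_s$, and \eqref{eq:Z} gives
\[
Z(\Psi_s)=\int u^{-s}\Bigl(\frac{\log u}{l}-\frac12\Bigr)d\mu .
\]
On the other hand, for small nonzero $e\in\{0\}\times\Z_p\subset\sW$, formula \eqref{eq:Mellin} at $s+e$ gives
\begin{equation}\label{eq:Laurent}
\begin{split}
L_p(\chi\omega^{1-s},1+e)&=\int u^{-s}\,\frac{\exp(-e\log u)}{\exp(-el)-1}\,d\mu\\
&=-\frac1{el}\int u^{-s}d\mu+\int u^{-s}\Bigl(\frac{\log u}l-\frac12\Bigr)d\mu+O(e).
\end{split}
\end{equation}
So $Z(\Psi_s)$ is the constant term at $1$. When $\chi\omega^{1-s}$ is nontrivial, this is the value at $1$.
\end{proof}

Taking $\fg=(1)$ and $\chi=1$, we obtain the $p$-adic Dedekind zeta values from the identity elements $1_\fa\in X^\fa$.

\begin{corollary}
For every integer $k\ne1$, we have $L_p(\omega^{1-k},k)=\sum_{\fa\in\fC}\Lt_k(1_\fa)$.
\end{corollary}

\subsection{Coleman's Polylogarithm and the Euler Factors}

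Finally we put Theorem \ref{thm:main} in the form of Theorem \ref{thm:Coleman}. We assume $g\ge2$, since the case $g=1$ is Coleman's.

For a $\Delta$-stable open set $Y\subset X^\fa(\C_p)$, let $\cA(Y)$ be the space of locally analytic functions on $Y$. A \emph{locally analytic class} on $Y$ is an element of $H^{g-1}(\Delta,\cA(Y))$. A rigid analytic or algebraic class restricts to such a class: one cuts $Y$ into a $\Delta$-stable family of polydiscs, which have no higher coherent cohomology. Cap product with $[\Delta]$ identifies $H^{g-1}(\Delta,\cA(Y))$ with the coinvariants $\cA(Y)_\Delta$. The value at $\xi$ of the class of a function is then the sum of that function over the orbit of $\xi$.

Define local coordinates $z_\tau$ by $\log t^\alpha=\sum_\tau\alpha^\tau z_\tau$. Their common zeros are the torsion points, and $\e\in\Delta$ multiplies $z_\tau$ by $\e^\tau$. Put
\[
\partial=N\fa^{-1}\prod_\tau\frac{\partial}{\partial z_\tau},\qquad w=N\fa\prod_\tau z_\tau .
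\]
Then $\partial t^\alpha=N_\fa(\alpha)t^\alpha$ and $\partial w^n=n^gw^{n-1}$. The next lemma shows that, unlike in degree one, the nontorsion points carry no further information.

\begin{lemma}\label{lem:la}
The map $\kappa\mapsto(\ev_\xi\partial^n\kappa)_{\xi,n}$ is a bijection from the locally analytic classes on $Y$ to the families $(a_{\xi,n})$, indexed by the $\Delta$-orbits of torsion points of $Y$ and by $n\in\N$, which grow at most exponentially in $n$ for each $\xi$.
\end{lemma}

\begin{proof}
The growth condition follows from Cauchy's estimates. Conversely, given such a family, take the function $[\Delta:\Delta_\xi]\sum_na_{\xi,n}w^n/n!^g$ on a small polydisc about one point $\xi$ of each orbit, and extend by zero. Distinct torsion points have distance at least $\rho$, so the result is locally analytic. This proves surjectivity.

For injectivity, let $h\in\cA(Y)$ represent a class in the kernel. It suffices to show that each $y\in Y$ has a $\Delta$-stable open and closed neighbourhood $W$ such that $h\mathbf 1_W$ vanishes in $\cA(Y)_\Delta$. Indeed, countably many such sets cover $Y$, and we may make them disjoint. The local solutions of $h=\sum_j(\e_j-1)h_j$, where $(\e_j)$ is a basis of $\Delta$, then glue.

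Let $B$ be the open polydisc about $y$ of small radius $\delta$ in the coordinates $z_\tau$. It is a coset of an $\cO_F$-submodule of $X^\fa(\C_p)$ with torsion quotient, so its $\Delta$-orbit is finite. As this holds for all small $\delta$, the orbit of $y$ has compact closure in $Y$. We may therefore assume that $h$ is analytic on each translate of $B$. Let $W$ be the union of these translates. In the coinvariants, $h\mathbf 1_W$ equals $\tilde h\mathbf 1_B$ for some analytic function $\tilde h$ on $B$.

Suppose that $y$ is torsion, and write $\tilde h=\sum_\bn h_\bn z^\bn$. By hypothesis, $h_\bn=0$ when all the $n_\tau$ are equal. Fix a basis of $\Delta_y$. For any other $\bn$, Dirichlet's unit theorem gives an element $\e$ of this basis with $\e^\bn:=\prod_\tau(\e^\tau)^{n_\tau}\ne1$. The product formula gives $|\e^\bn-1|\ge M^{-|\bn|}$, with $M$ independent of $\bn$. Dividing $h_\bn$ by $\e^\bn-1$, we see that $\tilde h$ vanishes in the $\Delta_y$-coinvariants on a smaller polydisc.

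Suppose that $y$ is not torsion. Take $\e\ne1$ in $\Delta$, and put $l_\nu=\log\e^\nu\neq0$ for $\nu\in I$. Choose $\tau$ with $|l_\tau z_\tau(y)|$ maximal. For small $\delta$, the functions
\[
v=l_\tau^{-1}\log\bigl(z_\tau/z_\tau(y)\bigr),\qquad z_\nu\exp(-l_\nu v)\quad(\nu\ne\tau)
\]
identify $B$ with an open polydisc. A suitable power $\e^m$ preserves $B$, sends $v$ to $v+m$, and fixes the other coordinates. The operator $\e^m-1$ sends $m^nB_{n+1}(v/m)/(n+1)$ to $v^n$, where $B_{n+1}$ is the Bernoulli polynomial. On $|v|\le R$ with $R\ge|m|$, this polynomial is bounded by $p(n+1)R^{n+1}/|m|$. Hence $\e^m-1$ is surjective on $\sO(B)$, which finishes the proof.
\end{proof}

Let $\cG$ be the Shintani generating class of \cite{BHYY0,BHYY}. It is the algebraic class on the complement of the identity elements whose cocycle has expansion \eqref{eq:expansion} with $f=1$. Let $\varphi_\fp\colon X^\fa\to X^{\fp\fa}$ be the restriction of characters, and put
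\[
E_k:=\prod_{\fp\mid p}\bigl(1-N\fp^{-k}\varphi_\fp^*\bigr).
\]

\begin{theorem}\label{thm:full}
There are locally analytic classes $\Li_k$ $(k\ge0)$ on the sets $X^\fa(\C_p)\setminus\{1\}$, compatible with the action of $F_+^\times$, such that $\Li_0=\cG$ and the following hold for $k\ge1$.
\begin{enumerate}
\item We have $\partial\Li_k=\Li_{k-1}$, and $E_k\Li_k=\Lp_k$ on $V(\C_p)$.
\item For every primitive character $\chi$ of conductor $\fg\ne(1)$ and $\xi\in\sT_0[\fg]$,
\[
L_p(\chi\omega^{1-k},k)=\prod_{\fp\mid p}\bigl(1-\chi(\fp)N\fp^{-k}\bigr)\cdot\frac{g(\chi,\xi)}{N\fg}\sum_{\fb\in\Cl(\fg)}\chi(\fb)^{-1}\Li_k(\xi^\fb).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For $k\in\Z$, put $a_k^{(p)}(\xi)=\ev_\xi\Lt_k$. The map $\varphi_\fp$ preserves each finite set $\sT[\fg]$. So the eigenvalues of $\varphi_\fp^*$ on functions on this set are zero or roots of unity. For $k\ge1$, there is therefore a unique function $a_k$ on $\bigcup_\fg\sT[\fg]$ with $E_ka_k=a_k^{(p)}$. For $k\le0$ and $\xi\ne1$, put $a_k(\xi)=\ev_\xi\partial^{-k}\cG$. Using Lemma \ref{lem:la}, define $\Li_k$ by
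\[
\ev_\xi\partial^n\Li_k=a_{k-n}(\xi)\qquad(n\in\N).
\]
The growth condition holds because it holds for $\cG$. By the lemma, $\Li_0=\cG$ and $\partial\Li_k=\Li_{k-1}$.

We have $\partial E_k=E_{k-1}\partial$. We also have $\partial\Lp_k=\Lp_{k-1}$ on $\hU$ by \eqref{eq:expansion}, and hence on $V$ by Corollary \ref{cor:inj}. So by the lemma, the second identity in (1) reduces to the equalities $E_ja_j=a_j^{(p)}$ at the torsion points of $V$, for $j\le k$. For $j\ge1$, these hold by definition. Inclusion--exclusion in \eqref{eq:expansion} gives $E_0\cG=\Lp_0$ on $V$, and applying $\partial^{-j}$ gives the cases $j\le0$.

For a function $a$ on $\sT[\fg]$, put $\langle a\rangle=\sum_\fb\chi(\fb)^{-1}a(\xi^\fb)$. We claim that $\langle\varphi_\fp^*a\rangle=\chi(\fp)\langle a\rangle$. If $\fp\nmid\fg$, this follows by replacing $\fb$ with $\fb\fp^{-1}$. If $\fp\mid\fg$, then $\xi^{\fp\fb}$ depends only on the image of $\fb$ in $\Cl(\fg\fp^{-1})$, and the sum vanishes since $\chi$ is primitive. Hence
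\[
\langle a_k^{(p)}\rangle=\prod_{\fp\mid p}\bigl(1-\chi(\fp)N\fp^{-k}\bigr)\langle a_k\rangle .
\]
All the points $\xi^\fb$ have the same stabilizer $\{\e\in\Delta\mid\e\equiv1\bmod\fg\}$. Multiplying by its index and applying Theorem \ref{thm:main} gives (2).
\end{proof}

\begin{remark}
The polylogarithm also gives the polar part of the $p$-adic zeta function. Taking $\Psi=1$ in Theorem \ref{thm:reg} shows that $\vartheta\Lp_1$ extends to $\DD$. Formula \eqref{eq:Z} for $\Psi=(\log u)/l$, together with \eqref{eq:Laurent}, gives
\[
\lim_{s\to1}(s-1)L_p(1,s)=-\sum_{\fa\in\fC}\bigl(\vartheta\Lp_1\bigr)(1_\fa).
\]
By Colmez \cite{Clz88}, the left side is a nonzero multiple of the $p$-adic regulator of $F$. So Leopoldt's conjecture is equivalent to the nonvanishing of the right side. We do not prove this nonvanishing. Nor do we relate the values $\Li_k(\xi)$ to syntomic regulators, as the $p$-adic Be\u\i linson conjecture would require.
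\end{remark}

\end{document}
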